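\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\sav}{\mathrm{sav}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\LS}{\mathit{LS}}

\title{Partitioning Vectors into Quadruples and Larger Clusters:\\
Beating $\frac32$, and the Exact Ratio of Repeated Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We are given $4k$ nonnegative vectors and must split them into groups of four, paying for each group the sum of its component-wise maxima. Ficker, Erlebach, Mihal\'ak and Spieksma proved that two rounds of minimum-cost matching have worst-case ratio exactly $\frac32$. We show that $\frac32$ is not a barrier for the problem: choosing the first matching by local search gives a polynomial-time $(\frac32-\frac1{300}+\varepsilon)$-approximation algorithm. We also answer both questions that they left open. For clusters of size $2^s$, the worst-case ratio of $s$ rounds of matching is exactly $2^{s-2}+\frac12$. When the vectors are the edges of a simple graph, the worst-case ratio of two rounds is exactly $\frac{23}{18}$.
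\end{abstract}

\section{Introduction}

An instance of \emph{Partitioning Vectors into Quadruples} (PQ) consists of $4k$ nonnegative rational vectors of the same length. The \emph{cost} of a set of vectors is obtained by taking the maximum in each coordinate and adding up these maxima. We seek a partition into $k$ sets of size four, called \emph{quads}, of minimum total cost. More generally, PQ$_s$ asks for a cheapest partition of $2^sk$ vectors into clusters of size $2^s$, so that PQ is PQ$_2$.

The natural algorithm for PQ$_s$, which we call $A_s$, starts from singletons and works in $s$ rounds. Each round merges the current clusters two by two along a minimum-cost perfect matching. Ficker, Erlebach, Mihal\'ak and Spieksma~\cite{FEMS} introduced PQ and proved it NP-hard. Their main theorem is that $A_2$ is a $\frac32$-approximation algorithm and that this analysis is tight. We know of no better guarantee for PQ in the literature. They also bounded the ratio of $A_s$ by $3\cdot2^{s-3}$ for $s\ge2$ and asked for its true value. Finally, they determined the ratio of $A_2$ on several special cases, leaving a gap in one of them.

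This paper gives an algorithm for PQ with ratio below $\frac32$. In its first phase, each pair of vectors may name two further vectors that would complete it to a cheap quad. A local search selects pairs whose requests are valuable and well spread, and a second matching turns the requests into savings. We also determine the ratio of $A_s$ for every $s$, and we close the remaining gap.

Section~\ref{sec:prelim} describes the algorithms and states the results. Upper bounds are proved in Section~\ref{sec:upper}, and Section~\ref{sec:lower} gives the matching bad instances for repeated matching. Section~\ref{sec:conclusion} discusses what remains open.

\subsection{Terminology and related literature}

We write $A(I)$ for the cost of the solution that algorithm $A$ finds on instance $I$, and $\OPT(I)$ for the optimum. The \emph{worst-case ratio} of $A$ is the supremum of $A(I)/\OPT(I)$ over all instances and all ways of breaking ties. An \emph{$\alpha$-approximation algorithm} runs in polynomial time and has worst-case ratio at most $\alpha$.

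The cost function comes from wafer-to-wafer integration. In that application the vectors have types, and a cluster takes one vector of each type. Dokka et al.~\cite{DBBGS,DCS} analyze heuristics for it that solve a sequence of assignment problems. Their model differs from ours because the types are known to the algorithm.

Feo, Goldschmidt and Khellaf~\cite{FGK} use matchings to partition an edge-weighted graph into groups of size three or four, keeping at least half of the optimal weight inside the groups. Their objective is a sum over pairs and is maximized. An inequality of this flavor underlies our analysis of $A_s$.

Our first phase uses known techniques from submodular maximization. Local search with long alternating exchanges is analyzed by Lee, Sviridenko and Vondr\'ak~\cite{LSV} and by Feldman et al.~\cite{FNSW}, and recently for bipartite perfect matchings by Chekuri et al.~\cite{CRSVZ}. Guiding the search by a modified objective is called non-oblivious local search; see Filmus and Ward~\cite{FW}, and Sviridenko, Vondr\'ak and Ward~\cite{SVW} for the sum of a linear and a submodular function. Lemma~\ref{lem:search} is an argument of this kind. What is new here is the function being optimized and the proof that a second matching realizes its value.

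From~\cite{FEMS} we take the reduction to binary vectors, the accounting by savings, and the use of even cycles to exhibit a good second matching. Claim~\ref{cl:euler} restates their ``good partition'' argument, and is a form of Kotzig's theorem on Euler tours with forbidden transitions~\cite{Kotzig}.

\section{Preliminaries}\label{sec:prelim}

\subsection{About the problem: coordinates and savings}

As in~\cite{FEMS}, the analysis may assume that all vectors are binary. Indeed, clearing denominators and writing each entry in unary multiplies the cost of every set by the same factor. The algorithms never carry out this expansion. By inclusion--exclusion, every count that they use is an integer combination of costs of small sets, and these can be computed from the original vectors.

We identify a \emph{coordinate} with the set $S$ of input vectors that have a $1$ in it. Coordinates, like vectors, are counted with multiplicity. We say that $S$ \emph{meets} a set $Y$ of vectors if $S\cap Y\neq\emptyset$, and call $S\cap Y$ the \emph{trace} of $S$ on $Y$. Thus $\cost(Y)$ is the number of coordinates that meet $Y$. Write $|v|=\cost(\{v\})$ and $T=\sum_v|v|$. For PQ we have $T\le4\,\OPT(I)$.

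The \emph{savings} $\sav(Y,Y')$ are the number of coordinates that meet both $Y$ and $Y'$. For a pair $p=\{u,v\}$ we abbreviate $\sav(\{u\},\{v\})$ to $\sav(u,v)$ or $\sav(p)$. Merging two clusters lowers the total cost by their savings. Hence a minimum-cost perfect matching of clusters is one of maximum savings, and a solution built by merges costs $T$ minus all savings made.

A \emph{pairing} of a quad $Q$ is one of its three partitions into two pairs. Let $n_\pi$ be the number of coordinates whose trace on $Q$ is one of the two pairs of the pairing $\pi$. Let $o_t(Q)$ be the number of coordinates whose trace has size $t$. Define
\[
\Delta(Q)=\max_\pi n_\pi-\min_\pi n_\pi,\qquad \pen(Q)=2o_1(Q)+o_4(Q)+\Delta(Q).
\]

The special case PQ$(\#1=2,\text{distinct})$ of~\cite{FEMS} has distinct binary vectors with exactly two ones each. These are the edges of a simple graph, and a quad costs the number of vertices that it touches.

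\subsection{About the new algorithm}

An \emph{item} $i$ consists of a pair $p_i$ of vectors and a set $R_i$ of \emph{requests}. Either $R_i$ is empty, and the item is \emph{bare}, or $R_i$ is a pair disjoint from $p_i$. Put $Q_i=p_i\cup R_i$. For a vector $w$, define the \emph{hits} and \emph{misses}
\[
h(i,w)=\sav(p_i,\{w\}),\qquad m(i,w)=|w|-h(i,w).
\]
Let $d(i)$ be the number of coordinates that contain both requests and exactly one vector of $p_i$. A bare item has value $L(i)=150\,\sav(p_i)$. Any other item has value
\[
L(i)=150\,\sav(p_i)+24\sum_{w\in R_i}\bigl(h(i,w)-m(i,w)\bigr)-d(i)-12\,\pen(Q_i).
\]
A \emph{plan} $X$ is a set of $2k$ items whose pairs partition the input. Several items may request the same vector. The \emph{bonus} of a vector $w$ is
\[
b_X(w)=\max\{\,21\,m(i,w)+3|w| : i\in X,\ w\in R_i\,\},
\]
and is $0$ if no item requests $w$. Finally, let
\[
L(X)=\sum_{i\in X}L(i),\qquad B(X)=\sum_w b_X(w),\qquad \Phi(X)=L(X)+\tfrac12B(X).
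\]

Fix an integer $\ell\ge1$. A \emph{move} replaces at most $\ell+1$ items of a plan so that the result is again a plan. Assume $T>0$, since otherwise every solution is optimal. Algorithm $\LS_\ell$ has two phases.
\begin{enumerate}
\item Start with any plan of bare items. While some move increases $\Phi$ by more than $\theta=\frac{75\,T}{k(\ell+1)}$, perform such a move.
\item Discard the requests, and merge the $2k$ pairs into quads along a minimum-cost perfect matching.
\end{enumerate}

\subsection{Our results}

\begin{theorem}\label{thm:ls}
For every fixed $\ell$, algorithm $\LS_\ell$ is a $\bigl(\frac32-\frac1{300}+\frac8{\ell+1}\bigr)$-approximation algorithm for PQ. In particular, PQ has a deterministic $1.497$-approximation algorithm.
\end{theorem}

\begin{theorem}\label{thm:s}
For every $s\ge1$, the worst-case ratio of $A_s$ for PQ$_s$ is exactly $2^{s-2}+\frac12$.
\end{theorem}

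\begin{theorem}\label{thm:simple}
The worst-case ratio of $A_2$ for PQ$(\#1=2,\text{distinct})$ is exactly $\frac{23}{18}$.
\end{theorem}

Table~\ref{tab:results} compares these results with~\cite{FEMS}. The case $s=2$ of Theorem~\ref{thm:s} is the main theorem of that paper. The gain in Theorem~\ref{thm:ls} is small and the running time is $k^{O(\ell)}$ times a polynomial in the input size, so its interest is theoretical. We do not claim that its constant is optimal.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||l|l|}
\hline
Quantity & Known from~\cite{FEMS} & This paper\\
\hline
Polynomial-time guarantee for PQ & $\frac32$ & $\frac32-\frac1{300}+\varepsilon$\\
Ratio of $A_s$ for PQ$_s$, $s\ge3$ & at most $3\cdot2^{s-3}$ & exactly $2^{s-2}+\frac12$\\
Ratio of $A_2$ for PQ$(\#1=2,\text{distinct})$ & between $\frac54$ and $\frac{13}{10}$ & exactly $\frac{23}{18}$\\
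\hline
\end{tabular}
\caption{Earlier and new bounds}
\label{tab:results}
\end{table}

\section{Upper bound proofs}\label{sec:upper}

Section~\ref{sec:ls} proves Theorem~\ref{thm:ls}. Sections~\ref{sec:s} and~\ref{sec:simple} prove the upper bounds in Theorems~\ref{thm:s} and~\ref{thm:simple}. The three sections are independent.

\subsection{Approximation analysis of $\LS_\ell$ for PQ}\label{sec:ls}

We show that the second phase realizes the value $L+B$ of any plan, that an optimum solution yields a plan with large $\Phi$, and that the first phase makes $L+B$ almost as large as $\Phi$ of any plan.

\begin{lemma}\label{lem:round}
Applied to any plan $X$, the second phase returns a solution of cost at most $T-\frac1{150}\bigl(L(X)+B(X)\bigr)$.
\end{lemma}

\begin{proof}
We use Edmonds' theorem~\cite{Edmonds}: nonnegative edge weights are a convex combination of matchings if the weight at each node is at most $1$ and the weight inside each odd node set $U$ is at most $(|U|-1)/2$. We construct such weights, multiplied by $150$, on a multigraph $H$ whose nodes are the items of $X$.

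\paragraph{Constructing $H$.}
The \emph{owner} of a vector $w$ is the item whose pair contains $w$. For each requested vector $w$, let $i_0$ be its owner. List the items that request $w$ as $i_1,\dots,i_D$, so that $m(i_D,w)$ is largest. For $j=1,\dots,D$ add an \emph{arc} from $i_j$ to $i_{j-1}$, of weight $24$. Add also a \emph{closing edge} between $i_D$ and $i_0$, of weight $3$. We call $w$ the \emph{port} of these $D+1$ edges. Directions serve only for bookkeeping. The construction has the following properties.
\begin{itemize}
\item[(H1)] Two arcs leave each non-bare item, and their ports are its requests. No arc leaves a bare item.
\item[(H2)] The port of an arc between $i$ and $j$ lies in $Q_i\cap Q_j$. Arcs between the same two items have different ports.
\item[(H3)] A vector is the port of at most one arc incident with its owner.
\end{itemize}
An item receives weight at most $27$ from each vector that it owns and at most $48$ from each request. Its total is therefore at most $150$.

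For an edge $e$ between $i$ and $j$ with port $w$, put $\sav(e)=\sav(p_i,p_j)$. Let $z(e)$ be the number of coordinates that meet both $p_i$ and $p_j$ but do not contain $w$. Among the $|w|$ coordinates containing $w$, at most $m(i,w)+m(j,w)$ fail to meet both pairs. Hence
\[
\sav(e)\ge|w|-m(i,w)-m(j,w)+z(e).
\]
We have $m(i_0,w)=0$ and $|w|-2m(i,w)=h(i,w)-m(i,w)$. Apart from the terms $z(e)$, the weighted sum of these bounds over the edges with port $w$ is thus
\[
24\Bigl(\sum_{j=1}^D\bigl(h(i_j,w)-m(i_j,w)\bigr)+m(i_D,w)\Bigr)+3\bigl(|w|-m(i_D,w)\bigr).
\]
The terms outside the sum over $j$ add up to $b_X(w)$. Summing over $w$ gives
\begin{equation}\label{eq:value}
\sum_e\mathrm{weight}(e)\,\sav(e)\ \ge\ 24\sum_{i\in X}\sum_{w\in R_i}\bigl(h(i,w)-m(i,w)\bigr)+B(X)+24\sum_{\text{arcs }e}z(e).
\end{equation}

\paragraph{Locating the violated odd sets.}
A set $U$ of items spans at most $2|U|$ arcs by (H1). It spans at most $2|U|$ closing edges, because each is incident with the owner of its port. So the weight inside $U$ is at most $54|U|$, which is below $75(|U|-1)$ when $|U|\ge5$. A triple that spans at most five arcs has weight at most $138$.

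Call a nonempty set $U$ \emph{closed} if it spans $2|U|$ arcs. Equivalently, it has no bare item and no arc leaves it. Only closed triples can violate Edmonds' conditions, and they have weight at most $162$.

A \emph{core} is an inclusion-minimal closed set of size at most three. A core has size two or three, since $H$ has no loops. Cores are pairwise disjoint, since a nonempty intersection of closed sets is closed. Every closed triple contains a core. Following arcs shows that every request of an item in a core is owned in that core. For a core $U$, let $Z(U)$ be the sum of $z(e)$ over its arcs.

\begin{claim}\label{cl:core}
Every core $U$ has two items, say $1$ and $2$, that are joined by at least two arcs and satisfy
\[
\sav(p_1,p_2)\le\nu+2Z(U)+\sum_{i\in U}\pen(Q_i)
\]
for a number $\nu\ge0$ with the following property. If $\nu>0$, then $|U|=3$, the items of $U$ request at most three different vectors, and $d(i)\ge\nu$ for all $i\in U$.
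\end{claim}

We first finish the proof of the lemma. For each core, lower the total weight between its items $1$ and $2$ by $12$ if $\nu=0$, and by $3$ if $\nu>0$. In the latter case the core spans at most three closing edges, so its weight was at most $153$. Every closed triple now has weight at most $150$. By the claim, in both cases the left side of~\eqref{eq:value} drops by at most
\[
24Z(U)+\sum_{i\in U}\bigl(d(i)+12\,\pen(Q_i)\bigr).
\]
Cores are disjoint, and $z$, $d$ and $\pen$ are nonnegative. So the new weights have weighted savings at least $L(X)+B(X)-150\sum_i\sav(p_i)$.

By Edmonds' theorem, some matching of the pairs saves at least $\frac1{150}$ of this amount. It extends to a perfect matching without losing savings. Adding the savings $\sum_i\sav(p_i)$ of the pairs themselves proves the lemma.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:core}]
Suppose $U=\{1,2\}$. Its four arcs have the four vectors of $Q_1=Q_2$ as ports. A coordinate that meets $p_1$ and $p_2$ either contains all four or is counted in $Z(U)$. Hence $\sav(p_1,p_2)\le Z(U)+o_4(Q_1)$, and we take $\nu=0$.

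Now let $U=\{1,2,3\}$, and restrict all coordinates to the six vectors of $p_1\cup p_2\cup p_3$. A \emph{side} is a set of two items of $U$, and its ports are those of the arcs between them. Number the items so that side $12$ has the most arcs. It has at least two.

The \emph{defect} of a coordinate $S$ is the number of arcs $e$ of $U$ for which $S$ is counted in $z(e)$, plus the number of $i\in U$ with $|S\cap Q_i|=1$. The total defect is
\[
\delta=Z(U)+\sum_{i\in U}o_1(Q_i).
\]
Call $S$ \emph{regular} if its defect is zero. A regular coordinate $S$ has three properties.
\begin{itemize}
\item[(a)] If $S$ meets $p_i$ and $p_j$, then it contains all ports of side $ij$.
\item[(b)] If $S$ does not meet $p_i$, then it contains both or neither of the requests of $i$.
\item[(c)] If $S$ meets all three pairs, then it contains all requests, by (a) and (H1). In particular, $|S\cap Q_i|\ge3$ for all $i$.
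\end{itemize}

We split the coordinates that meet both $p_1$ and $p_2$ into four classes.
\begin{enumerate}
\item The irregular ones. Call this class $E_0$.
\item The regular ones that contain some $Q_i$. There are at most $\sum_io_4(Q_i)$ of them.
\item The remaining ones that meet $p_3$. Let $\nu$ be their number.
\item The remaining ones that do not meet $p_3$. Let $\mu$ be their number.
\end{enumerate}
By (c), a coordinate of class 3 contains all requests and exactly one vector of each pair. So $\nu$ has the property stated in the claim. It remains to prove
\begin{equation}\label{eq:goal}
|E_0|+\mu\le2\delta+\sum_{i\in U}\Delta(Q_i).
\end{equation}

The two pairings of $Q_i$ other than $\{p_i,R_i\}$ are its \emph{cross} pairings. Suppose that all coordinates counted by some cross pairing of $Q_i$ are irregular, and let $E_i$ be the set of these coordinates. Then
\begin{equation}\label{eq:cross}
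n_\pi\le|E_i|+\Delta(Q_i)\quad\text{for every pairing $\pi$ of $Q_i$.}
\end{equation}

\emph{Case 1: every side has exactly two arcs.}
We show that each $Q_i$ has such a cross pairing. Suppose a regular coordinate has trace $\{u,w\}$ on $Q_i$, with $u\in p_i$ and $w\in R_i$. By (a) and (H2), the side formed by $i$ and the owner of $w$ has port set exactly $\{u,w\}$. If both cross pairings counted a regular coordinate, we would get two such traces with exactly one common vector. Being different, they belong to different sides. So their requests differ, and their common vector lies in $p_i$. This contradicts (H3). Hence~\eqref{eq:cross} is available for every $i$.

By (b), a coordinate $S$ of class 4 contains $R_3$ or is disjoint from it. In the first case its trace on $Q_3$ is $R_3$. In the second case $S$ equals the two-element set $(p_1\cup p_2)\setminus R_3$, and by regularity this set is also its trace on $Q_1$. Therefore
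\[
\mu\le|E_3|+\Delta(Q_3)+|E_1|+\Delta(Q_1).
\]
A coordinate in $E_0\cap E_1\cap E_3$ meets all three pairs and omits one request of item $1$ and one of item $3$. By (H1), its defect is at least two. Every other coordinate in $E_0\cup E_1\cup E_3$ lies in at most two of these sets and has defect at least one. So $|E_0|+|E_1|+|E_3|\le2\delta$, and~\eqref{eq:goal} follows.

\emph{Case 2: side $12$ has at least three arcs.}
If $\mu=0$ there is nothing to prove, so let $S$ be of class~4. By (a), it contains three ports of side $12$, and these lie in $p_1\cup p_2$. By the symmetry between items $1$ and $2$, we may call them $u,v,w$ with $p_1=\{u,v\}$ and $w\in p_2$. Then $R_2=p_1$ by (H2). As $S$ does not contain $Q_2$, we get $S=\{u,v,w\}$. Only one vector of $p_1\cup p_2$ is outside $S$, so (b) gives $R_3\subseteq\{u,v,w\}$. Consequently every coordinate of class~4 has trace $R_3$ on $Q_3$.

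Let $y\in R_3$. One of the items $1,2$ owns $y$, and the other sends an arc with port $y$ to the owner. By (H3) and closedness, the arc with port $y$ that leaves item $3$ ends at the non-owner.

Write $R_3=\{y,y'\}$, and suppose that a regular coordinate $S'$ has trace $\{x,y\}$ on $Q_3$, with $x\in p_3$. Then $S'$ meets $p_3$ and the pair of the owner of $y$. By (c), it does not meet the remaining pair. There are two possibilities.
\begin{itemize}
\item If $y$ and $y'$ have the same owner, then $R_3=p_1=R_2$. Applying (b) to item $2$ gives $y'\in S'$.
\item If their owners differ, then the arc with port $y'$ from item $3$ ends at the owner of $y$. Now (a) gives $y'\in S'$.
\end{itemize}
Both contradict the choice of $S'$. Thus the cross pairings of $Q_3$ count only irregular coordinates, and~\eqref{eq:cross} gives $\mu\le|E_3|+\Delta(Q_3)$. Since $|E_0|,|E_3|\le\delta$, inequality~\eqref{eq:goal} follows.
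\end{proof}

\begin{lemma}\label{lem:opt}
There is a plan $X^*$ with $T-\frac1{150}\Phi(X^*)\le\bigl(\frac32-\frac1{300}\bigr)\OPT(I)$.
\end{lemma}

\begin{proof}
Let $Q$ be a quad of an optimum solution. Denote the three values $n_\pi$ by $n_1\ge n_2\ge n_3$, and let $\pi=\{p,p'\}$ attain $n_1$. Put two items into $X^*$: the pair $p$ with requests $p'$, and the pair $p'$ with requests $p$. Every vector is then requested exactly once. So each hit contributes $24+\frac32=25.5$ to $\Phi(X^*)$, and each miss contributes $-24+\frac{21+3}2=-12$.

Consider the share of $Q$ in $150T-\Phi(X^*)$. Note that $\pen(Q)$ is charged to both items. Apart from the term $24\Delta(Q)$, a coordinate contributes as follows, according to its trace on $Q$.
\begin{center}
\begin{tabular}{|l||c|c|c|c|c||c|}
\hline
Trace & $150T$ & pair savings & hits & misses & $d$ and $\pen$ & total\\
\hline
one vector & $150$ & & & $12$ & $48$ & $210$\\
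a pair of $\pi$ & $300$ & $-150$ & & $24$ & & $174$\\
another pair & $300$ & & $-51$ & & & $249$\\
three vectors & $450$ & $-150$ & $-76.5$ & & $1$ & $224.5$\\
four vectors & $600$ & $-300$ & $-102$ & & $24$ & $222$\\
\hline
\end{tabular}
\end{center}
The traces of size two, together with $24\Delta(Q)=24(n_1-n_3)$, contribute
\[
198n_1+249n_2+225n_3=224(n_1+n_2+n_3)-(26n_1-25n_2-n_3)\le224\,o_2(Q).
\]
So the share of $Q$ is at most $224.5\,\cost(Q)$. Sum over $Q$ and divide by $150$.
\end{proof}

\begin{lemma}\label{lem:search}
The first phase stops after at most $2k(\ell+1)$ moves. Its final plan $X$ satisfies
\[
L(X)+B(X)\ge\Phi(X^*)-\frac{300\,T}{\ell+1}.
\]
\end{lemma}

\begin{proof}
Costs are nonnegative, so Lemma~\ref{lem:round} gives $\Phi\le L+B\le150T$ for every plan. Initially $\Phi\ge0$, so there are at most $150T/\theta=2k(\ell+1)$ moves.

The pairs of $X$ and $X^*$ form alternating cycles, where a common pair counts as a cycle of length two. Let $e_1,f_1,\dots,e_r,f_r$ be the items along one cycle, with $e_j\in X$ and $f_j\in X^*$. We list some moves for $X$.
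\begin{itemize}
\item If $r>\ell$, then for each $j$ (indices modulo $r$) replace $e_j,\dots,e_{j+\ell}$ by $f_j,\dots,f_{j+\ell-1}$ and a bare item on the two vectors left over.
\item If $r\le\ell$, list $\ell$ times the move that replaces all $e_j$ by all $f_j$. In addition, for each $j$ list the move that replaces $e_j$ by the bare item with the same pair.
\end{itemize}
Over all cycles we list at most $2k(\ell+1)$ moves. Each item of $X$ is removed exactly $\ell+1$ times, and each item of $X^*$ is inserted exactly $\ell$ times. Bare items have nonnegative value. So the changes in $L$ sum to at least $\ell L(X^*)-(\ell+1)L(X)$.

Fix a vector $w$. If it is requested in $X$, fix an item attaining $b_X(w)$. The $\ell$ moves that insert the item of $X^*$ requesting $w$ change the bonus of $w$ by at least $b_{X^*}(w)-b_X(w)$. Any other move lowers this bonus only if it removes the fixed item, and then by at most $b_X(w)$. So the changes in $B$ sum to at least $\ell B(X^*)-(2\ell+1)B(X)$.

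No move increases $\Phi$ by more than $\theta$. Since $B(X)\ge0$, we obtain
\[
2k(\ell+1)\theta\ \ge\ \ell\,\Phi(X^*)-(\ell+1)\bigl(L(X)+B(X)\bigr).
\]
Divide by $\ell+1$, and use $2k\theta=150T/(\ell+1)$ and $\Phi(X^*)\le150T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ls}]
Each step of the first phase examines $k^{O(\ell)}$ moves, so the running time is polynomial for fixed $\ell$. By Lemmas~\ref{lem:round}, \ref{lem:opt} and~\ref{lem:search},
\[
\LS_\ell(I)\le T-\frac{\Phi(X^*)}{150}+\frac{2T}{\ell+1}\le\Bigl(\frac32-\frac1{300}+\frac8{\ell+1}\Bigr)\OPT(I).
\]
For $\ell=24000$ this ratio is below $1.497$.
\end{proof}

\subsection{Approximation analysis of $A_s$ for PQ$_s$}\label{sec:s}

\begin{lemma}\label{lem:s}
Let $q=2^s$. The worst-case ratio of $A_s$ is at most $(q+2)/4$.
\end{lemma}

\begin{proof}
Fix a run of $A_s$ and an optimum solution. Call the clusters present after round $j$ the \emph{$j$-blocks}, so that the $0$-blocks are singletons. Let $\sigma_j$ be the savings of round $j$.

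\paragraph{Labeling the vectors.}
We give each vector a label in $\{0,1\}^s$ such that, for $j=0,\dots,s$, every string of length $j$ is a prefix of exactly one label in each $j$-block and of exactly $2^{s-j}$ labels in each optimal cluster.

Suppose that the first $j-1$ bits have been chosen. Let $V_\alpha$ be the set of vectors with a given prefix $\alpha$ of length $j-1$. Each $j$-block contains exactly two vectors of $V_\alpha$, and pairing these gives a perfect matching of $V_\alpha$. Each optimal cluster contains an even number of vectors of $V_\alpha$, and pairing these arbitrarily gives a second perfect matching. The union of two matchings is bipartite. Use a proper $2$-coloring of it as bit $j$. This splits $V_\alpha$ evenly in every $j$-block and every optimal cluster, as required.

\paragraph{Bounding the savings.}
Each optimal cluster contains each label once. For a nonzero $x\in\{0,1\}^s$, let $N_x$ be the perfect matching that joins two vectors of the same optimal cluster when their labels add up to $x$ modulo~$2$.

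Suppose that the first $1$ of $x$ is in position $j$. Then $N_x$ splits into perfect matchings of the $2^{j-1}$ sets $V_\alpha$ with $\alpha$ of length $j-1$. Each $V_\alpha$ has exactly one vector in each $(j-1)$-block. So each of these matchings induces a perfect matching of the $(j-1)$-blocks with at least the same savings. Round $j$ is optimal, so the pairs of $N_x$ have total savings at most $2^{j-1}\sigma_j$.

There are $2^{s-j}$ strings $x$ whose first $1$ is in position $j$, and every pair inside an optimal cluster lies in exactly one $N_x$. Hence, with $Q$ ranging over the optimal clusters,
\[
\sum_Q\sum_{\{u,v\}\subseteq Q}\sav(u,v)\le\sum_{j=1}^s2^{s-j}\,2^{j-1}\sigma_j=\frac q2\sum_{j=1}^s\sigma_j .
\]
It follows that
\[
A_s(I)=T-\sum_j\sigma_j\le\sum_Q\Bigl(\sum_{v\in Q}|v|-\frac2q\sum_{\{u,v\}\subseteq Q}\sav(u,v)\Bigr).
\]
A coordinate containing $t\ge1$ vectors of $Q$ contributes $1$ to $\cost(Q)$. Its contribution to the term of $Q$ above is
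\[
t-\frac2q\binom t2=\frac{t(q+1-t)}q\le\frac{q+2}4,
\]
because $t$ is an integer and $q$ is even.
\end{proof}

\subsection{Approximation analysis of $A_2$ for PQ$(\#1=2,\text{distinct})$}\label{sec:simple}

\begin{lemma}\label{lem:simple}
The worst-case ratio of $A_2$ for PQ$(\#1=2,\text{distinct})$ is at most $\frac{23}{18}$.
\end{lemma}

\begin{proof}
Let $F$ be the given simple graph with $4k$ edges, and let $c$ be the number of its components with an odd number of edges. Two edges save $1$ if they are adjacent, and $0$ otherwise. The edges of a connected graph with an even number of edges can be partitioned into adjacent pairs~\cite{JRP}. By temporarily attaching a pendant edge, we see that in the odd case all edges but one can be so paired. Hence the first matching $M$ has $\lfloor r/2\rfloor$ adjacent pairs in each component with $r$ edges, and it costs $6k+c/2$.

Fix an optimum solution. The savings of a pairing are the sum of the savings of its two pairs. Let $\med(Q)$ be the median of the savings of the three pairings of $Q$. Write $M(a)$ for the pair of $M$ that contains $a$.

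\begin{claim}\label{cl:euler}
There is a perfect matching $N$ that consists of one pairing of each optimal quad $Q$, with savings at least $\med(Q)$, and is disjoint from $M$. It can be chosen so that the second round saves at least $\frac12\sum_{\{a,b\}\in N}\sav(M(a),M(b))$.
\end{claim}

\begin{proof}
In each quad, forbid one pairing of least savings. Choose $N$ from the allowed pairings so that $M\cup N$ has as few alternating cycles as possible, a common pair counting as a cycle. If the two pairs of $N$ in some quad were on different cycles, then either of the other two pairings would merge these cycles, and one of them is allowed. So every cycle contains an even number of pairs of $N$. Thus $N$ is disjoint from $M$, and contracting $M$ turns $N$ into even cycles. These split into two perfect matchings of the pairs of $M$. Take the better one.
\end{proof}

A \emph{piece} is a connected component of the graph formed by an optimal quad. Let $\odd(Q)$ and $\even(Q)$ count the pieces of $Q$ with an odd and an even number of edges. Define
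\[
\val(Q)=6+\tfrac12\odd(Q)-\tfrac12\med(Q).
\]
Since $c\le\sum_Q\odd(Q)$, the claim gives $A_2(I)\le\sum_Q\val(Q)$.

Call $Q$ \emph{bad} if it consists of a triangle and a disjoint edge. A bad quad has cost $5$ and $\val(Q)=\frac{13}2=\frac{23}{18}\cdot5+\frac19$. Every other quad satisfies
\begin{equation}\label{eq:good}
\val(Q)+\tfrac19\even(Q)\le\tfrac{23}{18}\cost(Q),
\end{equation}
as the following cases show.
\begin{itemize}
\item A quad of cost $4$ is a $4$-cycle or a triangle with a pendant edge. It has $\med(Q)=2$, $\val(Q)=5$ and $\even(Q)=1$, so~\eqref{eq:good} is an equality.
\item A quad of cost $5$ that is not bad is a tree, with $\val(Q)\le6$ and $\even(Q)=1$.
\item A quad of cost $6$ or $7$ has $\odd(Q)\le2$, so $\val(Q)\le7$, and $\even(Q)\le2$.
\item A quad of cost $8$ has $\val(Q)=8$ and $\even(Q)=0$.
\end{itemize}

It remains to pay $\frac19$ for each bad quad. We classify its triangle by the component $C$ of $F$ that contains it.
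\begin{enumerate}
\item \emph{$C$ is the triangle itself.} Then $M$ pairs two of its edges, and $N$ contains a different pair $\{a,b\}$ of its edges. One of $M(a),M(b)$ touches all three vertices and the other contains the third edge. So $\sav(M(a),M(b))\ge2$, whereas $\val$ counted only $1$. We gain $\frac12$.
\item \emph{$C$ contains $j\ge2$ odd pieces.} Then $C$ contributes at most $j/3$ to $c$, namely $0$ for even $j$ and $1$ for odd $j$. It contributes $j$ to $\sum_Q\odd(Q)$. We gain at least $\frac13$ for each odd piece in $C$.
\item \emph{Otherwise, $C$ contains an even piece and no other odd piece.} Different triangles of this kind lie in different components, so there are at most $\sum_Q\even(Q)$ of them.
\end{enumerate}
Let $t_1,t_2,t_3$ be the numbers of bad quads of the three kinds. Bad quads have no even piece, so~\eqref{eq:good} yields
\[
A_2(I)\le\sum_Q\val(Q)-\frac{t_1}2-\frac{t_2}3
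\le\frac{23}{18}\OPT(I)+\frac{t_1+t_2+t_3-\sum_Q\even(Q)}9-\frac{t_1}2-\frac{t_2}3
\le\frac{23}{18}\OPT(I).\qedhere
\]
\end{proof}

\section{Bad instances}\label{sec:lower}

\subsection{An instance of PQ$_s$}

Let $q=2^s$, and consider the affine plane over the field $\mathbb F_q$. There is one vector $v_{P,c}$ for each point $P\in\mathbb F_q^2$ and each slope $c\in\mathbb F_q$. For every set $J\subseteq\mathbb F_q$ of size $q/2$, create
\begin{itemize}
\item $q-2$ copies of the \emph{global} coordinate $\{v_{P,c}:P\in\mathbb F_q^2,\ c\in J\}$, and
\item for each point $P$, $q$ copies of the \emph{local} coordinate $\{v_{P,c}:c\in J\}$.
\end{itemize}
We measure costs in units of $\binom q{q/2}$. A given slope lies in half of the sets $J$. Two given slopes lie together in a fraction $\frac{q-2}{4(q-1)}$ of them.

Grouping the vectors by point gives $q^2$ clusters, each of cost at most $2q-2$.

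For a line of slope $c$, call the $q$ vectors $v_{P,c}$ with $P$ on the line a \emph{line cluster}. The $q^2$ line clusters also partition the input. Consider two disjoint nonempty sets of vectors, each contained in a line cluster. If their slopes agree, they share only global coordinates and save exactly $(q-2)/2$. If their slopes differ, the two lines have one common point, so the sets save at most
\[
\bigl((q-2)+q\bigr)\frac{q-2}{4(q-1)}=\frac{q-2}2 .
\]
By induction on the rounds, merging only within line clusters is therefore optimal in every round, and $A_s$ may output the line clusters. Each of them costs
\[
q\cdot\frac q2+\frac{q-2}2=\frac{q+2}4\,(2q-2).
\]

\begin{obs}\label{obs:s}
On this instance, $A_s$ can return a solution of cost at least $\frac{q+2}4\OPT(I)$.
\end{obs}

Together with Lemma~\ref{lem:s}, this proves Theorem~\ref{thm:s}. No rule for breaking ties improves the ratio. To see this, fix a run as above. For each of its blocks, add a coordinate with a tiny positive entry on exactly the vectors of that block. The run becomes the only possible one, and the ratio changes arbitrarily little.

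\subsection{An instance of PQ$(\#1=2,\text{distinct})$}

Let $G$ be the graph formed by a triangle $abc$ and a $4$-cycle $adef$ that share the vertex $a$. Let $F$ consist of $G$, a disjoint copy $G'$, and two isolated edges $g$ and $g'$. It has $16$ edges. Taking the two $4$-cycles as quads, and each triangle with an isolated edge, gives $\OPT(I)\le4+4+5+5=18$.

All four components have an odd number of edges, so an optimal first matching costs $26$. One such matching consists of
\[
\{ab,ad\},\quad\{ac,af\},\quad\{de,ef\},
\]
their three copies in $G'$, and the pairs $\{bc,b'c'\}$ and $\{g,g'\}$. Any two of these eight pairs have at most one vertex in common, and $\{g,g'\}$ has none in common with any other. So the second round saves at most $3$.

\begin{obs}\label{obs:simple}
On this instance, $A_2$ can return a solution of cost at least $23\ge\frac{23}{18}\OPT(I)$.
\end{obs}

Together with Lemma~\ref{lem:simple}, this proves Theorem~\ref{thm:simple}.

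\section{Conclusion}\label{sec:conclusion}

The worst-case ratio of repeated matching is now known for every $s$ and for all special cases considered in~\cite{FEMS}. For quads, a different choice of the first matching gives a strictly better guarantee.

Repeated matching can also be beaten for each fixed $q=2^s\ge16$, by Chv\'atal's greedy method~\cite{Chvatal}. Give a set $Y$ of at most $q$ vectors the price $\cost(Y)\bigl(1+\frac{|Y|-1}q\bigr)$. Repeatedly remove a nonempty set of least price per vector. While $j$ vectors of an optimal cluster $Q$ remain, this price per vector is at most $\cost(Q)\bigl(\frac1q+\frac{q-1}{qj}\bigr)$. So the total price is at most $(1+\frac{q-1}qH_q)\OPT(I)$, where $H_q=\sum_{j=1}^q\frac1j$. Now place the chosen sets consecutively around a circle and cut it into intervals of $q$ vectors. A set $Y$ is split in two for $|Y|-1$ of the $q$ possible offsets, so the best offset costs at most the total price. The resulting ratio is $O(s)$, at the expense of a running time exponential in $q$.

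We have not determined the best ratio that a polynomial-time algorithm can achieve for PQ, and we have no hardness result close to Theorem~\ref{thm:ls}. Our constant is limited by the cores of size three and by the factor $\frac12$ that the local search loses on the bonus. Whether a substantially smaller ratio such as $\frac43$ is possible remains open.

\end{document}
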